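\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{strategy}{Strategy}
\newcommand{\eps}{\varepsilon}

\title{Strongly Monotone Drawings of Triangulations\\ on a Polynomial Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A straight-line drawing of a graph is strongly monotone if any two vertices $u$ and $v$ are joined by a path that advances, with every edge, in the direction from $u$ to $v$.

Ordinary monotone drawings, in which the direction may be chosen freely, fit on small grids. Strongly monotone drawings can require exponential area, even for binary trees. Felsner et al.\ obtained them for all 3-connected planar graphs from circle packings, whose size can be exponential, and asked which graphs can be drawn in this way on a polynomial grid.

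We prove that every maximal planar graph, and more generally every triangulated disk, has a planar strongly monotone drawing on a grid of polynomial size. The drawing respects the given embedding. Moreover, every edge of the path from $u$ to $v$ makes an angle of at most $\frac{\pi}{2}-\eta$ with the direction from $u$ to $v$, where $\eta>0$ is an absolute constant.
\end{abstract}

\section{Introduction}

A path in a straight-line drawing is \emph{monotone} with respect to a vector $d$ if each of its edges has positive inner product with $d$. A drawing is \emph{monotone} if any two vertices $u,v$ are joined by a path that is monotone with respect to some vector. It is \emph{strongly monotone} if this vector can always be taken to be $v-u$. Both notions are due to Angelini et al.~\cite{ACDFP}. They model a reader who finds a path by following edges that point towards the target. Only the strong notion tells this reader in which direction to look.

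Monotone drawings are known to be compact. He and He~\cite{HH} drew every $n$-vertex tree on a $12n\times12n$ grid, and Oikonomou and Symvonis~\cite{OS} reduced this to $n\times n$ by dividing angle-ranges in proportion to subtree sizes. Planar monotone drawings exist on an $O(n)\times O(n)$ grid for 3-connected planar graphs~\cite{HH3}, and on an $O(n)\times O(n^2)$ grid for connected ones~\cite{HR}.

The situation for strongly monotone drawings is different. Every tree has one~\cite{KSSW}, but N\"ollenburg et al.~\cite{NPR} found binary trees that require exponential area. They also constructed planar increasing-chord drawings, which are strongly monotone, for planar 3-trees. These are Schnyder drawings with narrow cones, and Da Lozzo et al.~\cite{DDF} proved that such drawings can require exponential area. Felsner et al.~\cite{FIKKMS} showed that a primal-dual circle packing of a 3-connected planar graph induces a strongly monotone drawing. Such a packing has exponentially small circles already for a sequence of nested triangles, and they asked which graphs have strongly monotone drawings on a polynomial grid. To our knowledge, no polynomial bound was known even for planar 3-trees.

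\medskip\noindent\textbf{Our Contribution:}
We prove that there are absolute constants $C$ and $\eta>0$ for which the following holds (Theorem~\ref{thm:main}).
\begin{quote}
\emph{Every 2-connected plane graph with $n$ vertices whose inner faces are triangles has an embedding-preserving planar straight-line drawing on an $n^C\times n^C$ grid, in which any two vertices $u,v$ are joined by a path whose edges make angles of at most $\frac\pi2-\eta$ with $v-u$.}
\end{quote}
This answers the question of Felsner et al.\ for all maximal planar graphs, with no restriction on degrees or separating triangles. We make no attempt to optimize the constants. The question remains open for 3-connected graphs with larger inner faces.

We cut the graph into a constant number of two-terminal pieces, arranged along the edges of a 3-connected \emph{skeleton}, and we apply circle packing to the skeleton only. Each piece is drawn recursively in a small disk on its edge. The recursion has logarithmic depth, so it suffices to lose a constant factor in scale per level. The obstacle is that two pieces may face each other along almost parallel edges. Their boundaries then have very little freedom, and this freedom threatens to shrink from level to level. We use a M\"obius transformation to make all the tight constraints on a boundary act in the same rotational sense. Every boundary thus keeps an angle-range of a fixed length, and a bounded number of further steps moves the pieces back to the middle of their ranges.

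Angle-ranges and proportional division come from~\cite{ACDFP,OS}. From~\cite{FIKKMS} we take the ideas of following a segment through a circle packing and of reserving small disks for vertices that are placed later.

Section~\ref{sec:prelim} sets up the recursion, and Section~\ref{sec:skeleton} constructs skeletons. Sections~\ref{sec:elementary} and~\ref{sec:packing} describe four drawing strategies, which Section~\ref{sec:main} combines. Section~\ref{sec:conclusion} lists open problems.

\section{Definitions and Preliminaries}\label{sec:prelim}

We identify the plane with $\mathbb C$. The \emph{slope} of a vector is its argument. A path is \emph{$\eta$-monotone} with respect to $d$ if each of its edges makes an angle of at most $\frac\pi2-\eta$ with $d$. A drawing is \emph{$\eta$-strongly monotone} if any two vertices $u,v$ are joined by a path that is $\eta$-monotone with respect to $v-u$.

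A \emph{near-triangulation} is a simple plane graph whose outer boundary is a cycle and whose inner faces are triangles. The neighbors of an outer vertex, in rotation order, form a path, its \emph{link}. A \emph{chord} of a path or cycle is an edge joining two non-consecutive vertices of it. A chord of a boundary path bounds a closed region together with that path. We say that it \emph{cuts off} the vertices of this region other than its own ends.

\subsection{Three Known Results}

\begin{theorem}[Brightwell and Scheinerman~\cite{BS}; see~\cite{FR}]\label{thm:packing}
For every 3-connected plane graph $K$ there are disks $C_v$ and $C_f$ on the Riemann sphere, one for each vertex and each face, with the following properties. The vertex disks have disjoint interiors and touch according to $K$ and its embedding. The same holds for the face disks and the dual of $K$. For every edge $e=uv$ between faces $f$ and $g$, the boundaries of $C_u,C_v$ cross those of $C_f,C_g$ at right angles in a common point $m_e$.
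\end{theorem}

In a subdivision of a simple 3-connected graph, the original vertices are the \emph{branch vertices} and the subdivided edges are the \emph{branch paths}.

\begin{theorem}[Barnette and Gr\"unbaum~\cite{BG}]\label{thm:bg}
A subdivision of a simple 3-connected graph remains one if we add a path between two vertices that do not lie on a common branch path.
\end{theorem}

It follows that we may also join a new vertex by three paths to three vertices that do not all lie on one branch path. Either the theorem can be applied twice, or all three are branch vertices, in which case the claim is clear.

\begin{theorem}[Schnyder~\cite{S}; Felsner~\cite{F}]\label{thm:schnyder}
Let $a_1,a_2,a_3$ divide the outer cycle of a 3-connected plane graph into paths $Z_1,Z_2,Z_3$, where $a_i\notin Z_i$. Every vertex $v$ has paths $P_i(v)$ to $a_i$, for $i=1,2,3$, such that:
\begin{enumerate}
\item The three paths share only $v$. If $x\in P_i(v)$, then $P_i(x)\subseteq P_i(v)$. Every edge is the first edge of some path $P_i(u)$.
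\item The paths divide the inner faces among three closed regions $R_i(v)$, where $R_i(v)$ is bounded by $Z_i$ and the two paths other than $P_i(v)$. If $u\in R_i(v)$, then $R_i(u)\subseteq R_i(v)$.
\item The region $R_i(v)$ contains no face if and only if $v\in Z_i$. In this case its two bounding paths run along $Z_i$.
\end{enumerate}
\end{theorem}

\subsection{Strips and Tasks}

Let $T$ and $B$ be two paths from $p$ to $q\ne p$ in a near-triangulation. They may touch and share edges, but we require that $T$ runs weakly to the left of $B$. The subgraph formed by the two paths and everything that they enclose is a \emph{strip}, with \emph{terminals} $p,q$, \emph{top side} $T$ and \emph{bottom side} $B$. Its other vertices are \emph{inner} vertices, and its \emph{weight} is its number of vertices minus one. A strip is a chain of \emph{blocks}, each of which is an edge or a near-triangulation. Its weight is the sum of their weights. A \emph{lens} is a strip, other than an edge, in which one side is the edge $pq$.

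Throughout, $W>0$ is a small absolute constant, fixed in Section~\ref{sec:packing}. The parameters $\eps$ and $\eta$ are at most $W/100$.

\begin{definition}
A \emph{task} consists of a strip, distinct positions for its terminals $p,q$, a closed disk $\Delta$ centered on the segment $pq$, and two \emph{angle-ranges} $I_T,I_B$. These are open intervals of length exactly $W$ that contain the slope of the \emph{axis} $q-p$. The \emph{size} of the task is $|q-p|$. An \emph{$\eta$-solution} is a straight-line drawing of the strip such that:
\begin{enumerate}
\item[(D1)] the terminals are at their positions and the inner vertices lie in $\Delta$;
\item[(D2)] every inner face is a triangle with the orientation given by the embedding and with no angle larger than $\pi-2\eta$;
\item[(D3)] the edges of $T$ and $B$, directed from $p$ to $q$, have their slopes in $I_T$ and $I_B$, respectively;
\item[(D4)] the drawing is $\eta$-strongly monotone.
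\end{enumerate}
\end{definition}

When we work on a task, we choose coordinates with $p=0$ and $q=1$. We freely use the reflections that exchange $T$ with $B$, or $p$ with $q$. Note that every angle-range contains $[0,\frac W2)$ or $(-\frac W2,0]$.

A task has \emph{quality} $\eps$ if $\Delta$ has radius at least $\eps$ and both ranges contain $[-\eps,\eps]$. It is \emph{good} if it has quality $\eps_0$, a sufficiently small absolute constant. It is \emph{anchored} at $p$ if $\Delta$ is centered at $p$. It is \emph{well anchored} at $p$ if, in addition, $I_T\supseteq[0,\frac W2)$ and $I_B\supseteq(-\frac W2,0]$. The definitions at $q$ are the mirror images.

The side \emph{facing} a vector $d$ is $T$ if the slope of $d$ lies in $[0,\pi]$, and $B$ otherwise.

\begin{lemma}\label{lem:climb}
Suppose that (D2) and (D3) hold, and let $d\neq0$. From every vertex there is a path to the side facing $d$ that is $\eta$-monotone with respect to $d$. Hence, if this side is $\eta$-monotone when directed towards one terminal, then every vertex has an $\eta$-monotone path to that terminal.
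\end{lemma}

\begin{proof}
It suffices to find one suitable edge at each vertex $v$ that is not on the facing side. If $d$ lies in the angle of a face at $v$, then by (D2) one of the two edges of this angle is suitable. This always happens if $v$ is on neither side. If $v$ is on the other side, then the angles at $v$ sweep from one of its side edges to the other. By (D3), either they cover $d$, or one of these two edges is within $W$ of $d$.
\end{proof}

\begin{lemma}\label{lem:chain}
Consider one or more strips, joined end to end and drawn according to (D2) and (D3), whose axes are within $W$ of a common direction. Any two vertices $u,v$ that are not inner vertices of the same strip are joined by a path that is $\eta$-monotone with respect to $v-u$.
\end{lemma}

\begin{proof}
Consider a vertex $x$ of one strip. For every $d$ that makes an angle smaller than $\frac\pi2-W$ with the axis, Lemma~\ref{lem:climb} gives monotone paths from $p$ to $x$ and from $x$ to $q$. So the vectors $x-p$ and $q-x$, unless zero, are within $W$ of the axis. If $u$ precedes $v$, then $v-u$ is a sum of such vectors. It is therefore within $4W$ of every side edge of every strip. We apply Lemma~\ref{lem:climb} to $u$ with $d=v-u$ and to $v$ with $-d$, and we follow sides in between.
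\end{proof}

We verify (D2) by means of the following fact.

\begin{observation}\label{obs:angle}
If one oriented angle of a triangle lies in $[\gamma,\pi-\gamma]$, then the triangle is positively oriented and has no angle larger than $\pi-\gamma$.
\end{observation}

A \emph{strategy} places some inner vertices of a task in $\Delta$ and distributes the others among \emph{subtasks}. The strips of the subtasks are edge-disjoint, their terminals are placed, and their disks lie in $\Delta$. A strategy is \emph{sound} if for every $\eps$ there is a $\delta>0$, depending only on $\eps$, such that for all tasks of size $1$ and quality $\eps$ to which it applies:
\begin{enumerate}
\item[(S1)] the subtasks have quality $\delta$;
\item[(S2)] for $\eta\le\delta$, any $\eta$-solutions of the subtasks together form an $\eta$-solution of the task;
\item[(S3)] the subtasks have size at least $\delta$, and the edges in no subtask have length at least $\delta$.
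\end{enumerate}

\section{Skeletons of Strips}\label{sec:skeleton}

This section is purely combinatorial. We first cover near-triangulations by few strips, and then arrange for the strips to be small and to form a 3-connected pattern.

\subsection{Covers and Balanced Cuts}

In the next lemma, a single vertex counts as a strip.

\begin{lemma}\label{lem:two}
Let two edges divide the outer cycle of a near-triangulation $D$ into vertex-disjoint paths $A$ and $Q$. The vertices of $D$ can be partitioned into two induced strips $S_A$ and $S_Q$ that have $A$ and $Q$, respectively, as a side. Every block of $S_Q$ meets $Q$ within a subpath whose two ends have a common neighbor in $S_A$.
\end{lemma}

\begin{proof}
Among the paths in $D-Q$ that join the ends of $A$, let $A'$ enclose the most faces together with $A$. Let $S_A$ be the strip between $A$ and $A'$. By maximality, $S_A$ is induced, and the face beyond each edge of $A'$ has its third vertex on $Q$.

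These faces divide the rest of $D$ into regions $D_x$, one for each $x\in A'$. The region $D_x$ is bounded by two edges $xa,xb$, possibly equal, and the subpath $Q[a,b]$. The graph $D_x-x$ is the strip between $Q[a,b]$ and the link of $x$ in $D_x$. The concatenation of these strips is $D-S_A$, which we take as $S_Q$.
\end{proof}

A \emph{cover} of $D$ is a family of edge-disjoint strips such that no inner vertex of one strip belongs to another, and whose union is a 2-connected spanning subgraph of $D$ containing the outer cycle.

\begin{lemma}\label{lem:cover}
Let $k\ge2$ edges divide the outer cycle of a near-triangulation $D$ into vertex-disjoint paths $A_1,\dots,A_k$. There is a cover of $D$ in which all ends of these paths are terminals and whose number of strips is bounded by a function of $k$.
\end{lemma}

\begin{proof}
Call the paths $A_i$ \emph{arcs}. We use induction on $k$ and, for fixed $k$, on the number of arcs that are not single vertices. In every case below, the union of the strips contains the outer cycle, and every other vertex has two paths to this cycle that share only their start. So the union is 2-connected.

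For $k=2$ we take the two dividing edges and the strips of Lemma~\ref{lem:two}, omitting single vertices. Let $k\ge3$. If all arcs are single vertices, we merge two consecutive ones. Otherwise we may assume that $A_1$ is not a single vertex. Let $Q$ be the rest of the outer cycle. A \emph{shortcut} is a path $axb$ with $a\in A_2$, $b\in A_k$ and $x\notin Q$.

\emph{Case 1: there is no shortcut.} Apply Lemma~\ref{lem:two} to $A_1$ and $Q$. Every block of $S_Q$ misses $A_2$ or $A_k$. Consider a block that contains one of the $k$ dividing edges and is not itself an edge. Its outer cycle consists of parts of at most $k-2$ old arcs and at most one new arc, so it has a cover by induction. We take these covers, the dividing edges not yet used, the maximal runs of the remaining blocks of $S_Q$, and $S_{A_1}$.

\emph{Case 2: there is a shortcut.} Choose $axb$ with the fewest faces on the side of $A_1$. The part of $D$ on the other side has $k$ arcs, with the single vertex $x$ in place of $A_1$. It has a cover by induction. If $x\in A_1$, then the remainder consists of at most two near-triangulations with two arcs each, which also have covers.

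Otherwise the remainder is a near-triangulation whose four arcs are $A_1$, a part of $A_2$, the vertex $x$, and a part of $A_k$. We apply Lemma~\ref{lem:two} to it, with $A=A_1$. By the choice of the shortcut, no block of the second strip meets both $A_2$ and $A_k$. So a block that contains $ax$ or $xb$ has $x$ as a terminal. Its outer cycle, if it has one, consists of two arcs, because $x$ can be appended to the new arc. We cover these blocks by the case $k=2$ and finish as in Case~1.

If $ax$ is now in two strips, then both have terminals $a,x$, and we unite them. We do the same for $xb$.
\end{proof}

In particular, any $O(1)$ outer vertices are terminals in some cover by $O(1)$ strips.

\begin{lemma}\label{lem:tripod}
Let $D$ be a near-triangulation with $m\ge5$ inner faces whose outer cycle has no chord and is divided into $Z_1,Z_2,Z_3$ as in Theorem~\ref{thm:schnyder}. Then $D$ can be cut into parts with at most $3m/4$ faces each, either by one induced path between two outer vertices or by three induced paths from a vertex to distinct outer vertices. The paths are internally disjoint from each other and from the outer cycle, and their outer ends do not all lie on one $Z_i$.
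\end{lemma}

\begin{proof}
The graph $D$ is 3-connected, so Theorem~\ref{thm:schnyder} applies. If $x\in P_i(v)$, then every face of $R_i(v)$ lies in $R_i(x)$, since the other two regions can only shrink.

Label $v$ with $i$ if $R_i(v)$ has more than $3m/4$ faces, and suppose that all vertices receive a label. No vertex of $Z_i$ has label $i$. By Sperner's lemma, some inner face $v_1v_2v_3$ has labels $1,2,3$. More than $m/4>1$ faces lie in all three regions $R_i(v_i)$. Let $g$ be one that differs from $v_1v_2v_3$. Since $g\subseteq R_i(x)$ for all $x\in P_i(v_i)$, the three paths $P_i(v_i)$ are disjoint. By symmetry, $g$ lies in the sector bounded by $P_2(v_2)$, $v_2v_3$, $P_3(v_3)$ and $Z_1$, and $v_2v_3$ is the first edge of some $P_j(v_2)$. If $j\ne3$, then $g\subseteq R_3(v_3)\subseteq R_3(v_2)$. If $j=3$, then the sector is $R_1(v_2)$. Both contradict $g\subseteq R_2(v_2)$.

So some vertex $v$ has no label, and it is none of the $a_i$. If $v\notin Z_i$, then $P_i(v)$ avoids $Z_i$, since $R_i(v)$ contains a face. Once this path meets the outer cycle, it follows the cycle to $a_i$. If $v$ is not an outer vertex, we take the three paths up to their first outer vertices. If $v\in Z_i$, we take $P_i(v)$ up to its next outer vertex, which is not on $Z_i$. The resulting parts have the same faces as the regions of $v$.

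It remains to show that the paths are induced. Suppose that $uw$ is a chord of $P_1(v)$, with $u$ before $w$. It is not the first edge of a path from $u$, as these paths share only $u$. So we may assume that it is the first edge of $P_2(w)$. Then $u\in R_3(w)$ and $w\in R_3(u)$, and the two regions are equal. But $uw$ lies on the bounding paths of only one of them, a contradiction.
\end{proof}

\subsection{Constructing the Skeleton}

Let $S$ be a strip that consists of one block and has non-adjacent terminals $p,q$. Let $y_1$ be the last vertex of $T$ adjacent to $p$, and let $z_1$ be the first vertex of $T$ adjacent to $q$. By planarity, $z_1$ does not precede $y_1$. Define $y_2,z_2$ on $B$ in the same way. The four sets of vertices cut off by $py_1$, $py_2$, $z_1q$ and $z_2q$ are the \emph{horns} of $S$. They may be empty. Deleting the horns and the terminals leaves the \emph{core}. Its four \emph{boundary paths} are $T[y_1,z_1]$, $B[y_2,z_2]$, the part $L$ of the link of $p$ from $y_1$ to $y_2$, and the part $R$ of the link of $q$ from $z_1$ to $z_2$.

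\begin{lemma}\label{lem:skeleton}
Let $S$ be as above, with $n$ vertices. There is a simple 3-connected plane graph $K$ on $O(1)$ vertices of $S$, the \emph{skeleton}, with the following properties.
\begin{enumerate}
\item $K$ contains an edge $pq$, drawn outside $S$. Its other edges at $p$ and $q$ are edges of $S$ to the core, and they include $py_1,py_2,z_1q,z_2q$.
\item Every edge $e$ of $K-\{p,q\}$ represents an induced strip $S_e$ whose terminals are the ends of $e$. Replacing these edges by their strips gives a spanning plane subgraph of the core that contains the four boundary paths.
\item Each $S_e$ has at most $\frac n5+24$ inner vertices. Here, if the ends of $e$ are joined by a chord of $T$ or $B$, we do not count the vertices that this chord cuts off.
\end{enumerate}
\end{lemma}

\begin{proof}
The paths $L$ and $R$ meet $T\cup B$ only in their ends. So the core is a chain of blocks, joined at common vertices of $L$ and $R$, with $T[y_1,z_1]$ in the first block and $B[y_2,z_2]$ in the last.

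\emph{Step 1: marks.} Divide $L$ greedily into maximal subpaths such that the chords of each subpath cut off at most $n/10$ vertices in total. Each subpath but the last exceeds this bound when it is extended by one edge. Alternate extended subpaths cut off disjoint sets, so there are $O(1)$ subpaths. Mark their ends, and do the same for $R$.

Select the blocks that contain a mark. Select $O(1)$ further blocks so that each maximal \emph{run} of unselected blocks is a strip with at most $n/10$ inner vertices. Mark all common vertices of $L$ and $R$ in selected blocks. If a selected block is not an edge and has only two marks, mark a third vertex of its outer cycle.

\emph{Step 2: the frame.} In a selected block that is not an edge, the marks divide the outer cycle into at least three paths. Shorten each of them along its outermost chords, and \emph{set aside} the vertices cut off. The \emph{frame} consists of the resulting induced paths, the selected blocks that are edges, one path through each run, the edges from $p$ to the marks on $L$ and from $q$ to the marks on $R$, and the edge $pq$.

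The frame is a subdivision of a simple graph on $p$, $q$ and the marks, and this graph is 3-connected. Indeed, after deleting two marks, every other mark is still adjacent to $p$ or $q$. Deleting $p$ and $q$ leaves a chain of cycles and edges. Deleting one mark splits this chain into at most two components, each containing $y_1$ or $y_2$ and also $z_1$ or $z_2$. So deleting one mark and one terminal does not disconnect the graph either.

We call the faces of the frame inside the shortened cycles \emph{regions}. We will add paths to the frame by Theorem~\ref{thm:bg}, always keeping the branch paths on the regions induced.

Choose $O(1)$ vertices on the shortened versions of $T[y_1,z_1]$ and $B[y_2,z_2]$ so that each portion between them is a single edge or has at most $n/10$ vertices set aside along it. We turn each chosen vertex $v$ into a branch vertex. Suppose that $v$ is in the interior of a branch path $P$. List the edges that leave $P$ into the adjacent region, in their order along $P$. As $P$ is induced, their other ends avoid $P$, and at least one of these edges starts at $v$. Consecutive ends are equal or adjacent, and the first end is on the boundary of the region. So there is a path from $v$ to the part of this boundary outside $P$ that meets $P$ only in $v$. We add a shortest such path.

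\emph{Step 3: small regions.} Consider a region with $m\ge5$ faces. The chords of its boundary divide it into chordless parts, arranged in a tree. Choose a part such that at most $m/2$ faces lie beyond each of its bounding chords. Since branch paths are induced, each of these chords cuts off a branch vertex of its own. So their number is at most the number of branch vertices, and we may add them to the frame. If the chosen part has at least five faces, we divide it by Lemma~\ref{lem:tripod}, taking three of its branch vertices as $a_1,a_2,a_3$. The new regions have at most $\max(4,3m/4)$ faces.

After $O(1)$ rounds, the frame still has $O(1)$ branch vertices, and every region has at most $\frac n{40}+4$ faces. It then has at most $\frac n{40}+6$ vertices.

\emph{Step 4: covers.} Cover every region by $O(1)$ strips, with its branch vertices as terminals. The boundary of a region can leave a strip only at a terminal. So a strip that contains an edge of a branch path $P$ has a subpath of $P$ as a side, and it meets the frame nowhere else. Let $U_P$ be the union of these strips over the one or two regions at $P$. If $P$ borders no region, let $U_P$ be the run or edge that it represents. Then $U_P$ is a strip between the ends of $P$. Two different strips $U_P$ share at most one vertex, which is a branch vertex.

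The strips of the covers that lie in no $U_P$ have $O(1)$ terminals, and some of these may be inner vertices on the sides of a strip $U_P$. Whenever such a vertex is an inner vertex of a block of $U_P$, replace this block by a cover in which all such vertices, and the terminals of the block, are terminals. Cut the rest of $U_P$ at the terminals of these blocks and at the remaining such vertices.

We now have $O(1)$ strips that meet only in terminals. Their union $H$ is 2-connected. It contains $p$, $q$, the shortened cycles, and all vertices of the core that were not set aside. For every $P$, the graph $H\cap U_P$ is a chain of edges and 2-connected graphs between the ends of $P$. Hence, after deleting any two vertices $a,b$ from $H$, the remaining branch vertices lie in one component. We call the other components the \emph{minor components} of $\{a,b\}$.

\emph{Step 5: merging.} Form the plane multigraph that has one edge for each strip. While it has parallel edges $ab$ or a separating pair $\{a,b\}$, replace the edges $ab$ and the minor components of $\{a,b\}$ by one edge. This edge represents the strip between the two outermost $a$--$b$ paths of the replaced part. All neighbors of $p$ and $q$ in $H$ are branch vertices, so $a,b\notin\{p,q\}$. The new strip therefore does not enclose the main component, which contains $pq$. The process ends with a simple 3-connected graph $K$.

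Return the vertices that were set aside to the strips containing the chords that cut them off. If an edge joins two vertices of a strip but does not belong to it, then it bounds a vertex-free area together with one side, and we add it to the strip. Properties 1 and 2 now hold.

\emph{Step 6: sizes.} Consider an edge $ab$ of $K-\{p,q\}$. Every inner vertex of $U_P$ has paths in $H\cap U_P$ to both ends of $P$ that share only their start. So it can lie in a minor component of $\{a,b\}$ only if $a,b\in U_P$, which holds for at most one $P$. A minor component containing such a vertex lies in the regions at $P$, or in the run $U_P$. Any other minor component lies inside a region that contains both $a$ and $b$, and there are at most two such regions.

Thus the regions contribute at most $4(\frac n{40}+6)$ inner vertices to $S_{ab}$. All other inner vertices belong to the run $U_P$ or were set aside along $P$. There are at most $n/10$ of them, unless $P$ is a single chord of $T$ or $B$. In that case its ends are $a$ and $b$, because branch vertices are never merged into a strip.
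\end{proof}

\section{Three Elementary Drawing Strategies}\label{sec:elementary}

In this section and the next, we consider a task of quality $\eps$ with $p=0$ and $q=1$. We fix a \emph{base point} $t\in[\frac\eps2,1-\frac\eps2]$ within distance $\frac\eps2$ of the center of $\Delta$. The disk of radius $\frac\eps2$ around $t$ lies in $\Delta$. A side of a subtask that lies on $T$ or $B$ always inherits the range $I_T$ or $I_B$. If a lens is created and its single-edge side inherits no range, we center this range at the axis.

\subsection{Chains of Blocks}

\begin{strategy}\label{str:series}
Choose a segment of length $\frac\eps2$ in $[0,1]$ with one end at the center of $\Delta$. Divide it into consecutive parts in proportion to the weights of the blocks, and place the cut vertices at the division points. Each block becomes a subtask. Its disk has radius $\frac\eps2$ and is centered at the left end of its part, or at the right end if the task is anchored at $q$.
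\end{strategy}

\begin{lemma}\label{lem:series}
Strategy~\ref{str:series} satisfies (S1) and (S2). A block of weight $w'$ in a strip of weight $w$ gets size at least $\frac\eps2\cdot\frac{w'}w$. If the task is anchored or well anchored, then so are the subtasks.
\end{lemma}

\begin{proof}
Property (D4) follows from Lemma~\ref{lem:chain}. The rest is immediate, since the direction of the axis and the ranges do not change.
\end{proof}

\subsection{Blocks with Adjacent Terminals}

Suppose that the strip contains the edge $pq$ and has an inner vertex. This edge divides the inner vertices into an upper and a lower \emph{horn}, one of which may be empty. Let $c_1$ and $c_2$ be the vertices preceding $q$ on $T$ and $B$. A nonempty upper horn forms, together with $p$, a strip from $p$ to $c_1$ whose bottom side lies in the link of $q$. The lower horn is symmetric.

\begin{strategy}\label{str:horns}
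If the task is anchored, reflect it so that it is anchored at $p$. Let $\beta_1=\frac W4$ if it is anchored and $I_T\supseteq[0,\frac W2)$, and $\beta_1=\frac{\eps^2}{10}$ otherwise. Let $\beta_2=-\frac W4$ if it is anchored and $I_B\supseteq(-\frac W2,0]$, and $\beta_2=-\frac{\eps^2}{10}$ otherwise.

For each nonempty horn, place $c_j$ at $te^{i\beta_j}$ and make the strip from $p$ to $c_j$ a subtask. Its disk has center $c_j$ and radius $t\beta_j^2/1000$. Its side in the link of $q$ gets the range that contains $\beta_j$ and has $\frac34\beta_j$ as an endpoint.

Alternatively, we may \emph{keep} one horn, say the upper one. Then $\beta_1=0$ and $\beta_2=-\frac{\eps^2}{10}$. The upper horn together with $p$ and $q$ becomes a lens, whose disk has center $t$ and radius $t\beta_2^2/1000$.
\end{strategy}

\begin{lemma}\label{lem:horns}
Strategy~\ref{str:horns} is sound. Suppose that no horn is kept. Then the subtasks are anchored. If the task is anchored, each subtask is good or well anchored. If the task is well anchored, the subtasks are good.
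\end{lemma}

\begin{proof}
Suppose that the upper horn is not kept. The vectors from the vertices of its strip to $q$ have slopes in $(-\eps,0]$, and the edges of its bottom side have slopes above $\frac34\beta_1$. This gives (D3) for $c_1q$ and, by Observation~\ref{obs:angle}, (D2) for the faces at $q$. The lower horn is symmetric.

By Lemma~\ref{lem:chain}, for (D4) it remains to consider $u$ in the upper horn and $v$ in the lower horn. Let $\kappa=(\beta_1+\beta_2)/2$. The vector $d=v-u$ has slope $\kappa-\frac\pi2$, up to an error of $(\beta_1-\beta_2)/8$. The bottom side of the upper subtask has slopes at least $\kappa+(\beta_1-\beta_2)/4$. It is therefore $\eta$-monotone with respect to $d$ when directed towards $p$. The top side of the lower subtask has slopes at most $\kappa-(\beta_1-\beta_2)/4$, so the same holds for it with respect to $-d$. Lemma~\ref{lem:climb} gives the required path from $u$ through $p$ to $v$.

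Conditions (S1) and (S3) are clear. If $|\beta_j|=\frac W4$, the quality of the subtask depends only on $W$, so it is good. If the task is anchored and $\beta_1\ne\frac W4$, then $I_T\supseteq(-\frac W2,\eps]$. Relative to its own axis, the upper subtask then has a top range containing $(-\frac W2,0]$ and a bottom range containing $[0,\frac W2)$. So it is well anchored at its right terminal $c_1$. The lower subtask is symmetric.
\end{proof}

\subsection{Nested Chords}

The next strategy skips any number of nested chords in one step. Consider a lens with $B=pq$ and a chord $ab\ne pq$ of $T$, with $a$ before $b$. Lemma~\ref{lem:two} divides the part between $pq$ and $ab$ into a \emph{left strip} along $T[p,a]$ and a \emph{right strip} along $T[b,q]$. One of them may be a single vertex. The chord $ab$ and the vertices that it cuts off form the \emph{middle lens}.

We also allow $a=b$ if this vertex lies on $T$ and $paq$ is a face. Then the left and right strips are the two blocks that remain after deleting the edge $pq$, and there is no middle lens.

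\begin{strategy}\label{str:chords}
Place $a$ and $b$, unless they are terminals, at height $\eps^2/100$ above $t-\frac\eps8$ and $t+\frac\eps8$, respectively. If $a=b$, use the first position. The distinct points among $p,a,b,q$ form a strictly convex polygon. The two strips and the middle lens, omitting single vertices, become subtasks. Each gets a sufficiently small disk in $\Delta$, centered at an interior point of its edge of the polygon.

Let $\alpha>0$ and $\alpha'<0$ be the slopes of the axes of the left and right strips. Their bottom sides get the ranges $(\alpha-\gamma,\alpha-\gamma+W)$ and $(\alpha'+\gamma-W,\alpha'+\gamma)$, for a sufficiently small $\gamma=\gamma(\eps)>0$.
\end{strategy}

\begin{lemma}\label{lem:chords}
Strategy~\ref{str:chords} is sound.
\end{lemma}

\begin{proof}
All axes have slopes in $[-\frac\eps4,\frac\eps4]$. So the inherited ranges are valid, and (D4) follows from Lemma~\ref{lem:chain}. If $a=b$, the only face outside the subtasks is $paq$, which is correctly drawn.

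Otherwise, every such face consists of a bottom edge of the left or right strip and a vertex of the other. By strict convexity, for small disks and small $\gamma$, every vector from a vertex of the left strip to a vertex of the right strip has slope in $(-\eps,\eps)$. This slope is below $\alpha-2\gamma$ if $a\ne p$, and above $\alpha'+2\gamma$ if $b\ne q$. Observation~\ref{obs:angle} gives (D2). As $t$ ranges over a compact interval, all choices can be made with bounds that depend only on $\eps$.
\end{proof}

\section{Drawing a Skeleton}\label{sec:packing}

We now treat a block with non-adjacent terminals. Lemma~\ref{lem:skeleton} produces only finitely many skeletons, up to isomorphism. In this section, the constants hidden in $O(\cdot)$ depend only on this finite family.

\subsection{The Model}

For each skeleton $K$, fix the disks of Theorem~\ref{thm:packing} so that $m_{pq}=\infty$. We may assume that $C_p=\{\operatorname{Re}\zeta\le0\}$ and $C_q=\{\operatorname{Re}\zeta\ge\lambda\}$, and that the two faces at $pq$ have the disks $\{\operatorname{Im}\zeta\ge1\}$ and $\{\operatorname{Im}\zeta\le0\}$. All other disks are bounded.

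Put every vertex of $K-\{p,q\}$ at the center of its disk, and draw the edges to $p$ and $q$ as horizontal rays. We call this drawing the \emph{model}. As usual for such packings (see~\cite{FIKKMS,FR}), it is planar and each face is circumscribed about its disk. In particular:
\begin{enumerate}
\item[(M)] The bounded faces are strictly convex. The boundary paths of $K-\{p,q\}$ from $y_1$ to $z_1$ and from $y_2$ to $z_2$ are horizontal, at heights $1$ and $0$. The boundary paths from $y_1$ to $y_2$ and from $z_1$ to $z_2$ descend strictly.
\end{enumerate}
Let $\ell_e$ be the line through $m_e$ perpendicular to $e$. The dual drawing divides the plane into convex \emph{cells}. The cell of $v$ contains $C_v$ and has one side on $\ell_e$, with $m_e$ in its relative interior, for each edge $e\neq pq$ at $v$. The cells of $p$ and $q$ are $C_p$ and $C_q$.

The \emph{core sites} are the vertices of $K-\{p,q\}$ and the points $m_e$ of its edges. The four \emph{horn sites} are the points $\xi+i$, $\xi$, $\lambda-\xi+i$ and $\lambda-\xi$ on the rays from $y_1,y_2,z_1,z_2$. We take $\xi>0$ so small that these points lie inside the disks of these four vertices, and that all core sites have real parts strictly between $\xi$ and $\lambda-\xi$. No line $\ell_e$ is horizontal at height $0$ or $1$, because an edge with $m_e$ at such a height is horizontal. So we may also assume that no horn site lies on a line $\ell_e$.

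We will use a real \emph{pole} of large absolute value. It lies on no line $\ell_e$, and its side of each such line depends only on its sign. The \emph{preferred end} of an edge $e$ of $K-\{p,q\}$ is the end that $\ell_e$ separates from the pole.

For distinct sites $x,x'$ we define the \emph{exit} of $x$ towards $x'$. If $x$ is a vertex, the exit is $x$. If $x$ is a horn site, it is the vertex on whose ray $x$ lies. If $x=m_e$, it is the end of $e$ on the same side of $\ell_e$ as $x'$, or the preferred end if $x'\in\ell_e$. The next lemma adapts the argument of~\cite{FIKKMS}.

\begin{lemma}\label{lem:route}
In the model, $K-\{p,q\}$ contains a path from the exit of $x$ towards $x'$ to the exit of $x'$ towards $x$ that is monotone with respect to $x'-x$.
\end{lemma}

\begin{proof}
Shorten the segment $xx'$ slightly at both ends, and shift it sideways by a much smaller amount. If it lies on a line $\ell_e$, shift it away from the pole. The new segment starts and ends inside the cells of the two exits. It avoids $C_p$, $C_q$ and all corners of cells. Whenever it passes from one cell to the next, it crosses a line $\ell_e$ transversally. The corresponding edge $e$ then has positive inner product with $x'-x$.
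\end{proof}

Property (M) and Lemma~\ref{lem:route} are strict inequalities about finitely many configurations. We fix $W$ so small that they survive when points are moved and slopes are changed by $O(W)$, and that all terms $O(W^2)$ below are smaller than $W/100$.

\subsection{Tilting the Model}

Let $\theta_T=\frac W4$ if $I_T\supseteq[0,\frac W2)$, and $\theta_T=-\frac W4$ otherwise. Let $\theta_B=-\frac W5$ if $I_B\supseteq(-\frac W2,0]$, and $\theta_B=\frac W5$ otherwise. Apply to the bounded disks the M\"obius transformation
\[
\varphi(\zeta)=\frac{e^{i\theta_B}\,\zeta}{1-\sigma\zeta},\qquad \sigma=\frac{\theta_T-\theta_B}{2}\ne0,
\]
whose pole is $1/\sigma$. Move the core sites to the new centers and points of tangency. They move by $O(W)$. Each edge $e$ turns by
\[
\arg\varphi'(m_e)=\theta_B+2\sigma\operatorname{Im}m_e+O(W^2).
\]
So the top edges get slope $\theta_T+O(W^2)$, and the bottom edges get slope $\theta_B$. These slopes lie well inside $I_T$ and $I_B$. The transformation also resolves all ties at an edge in the same sense, as the next lemma shows.

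\begin{lemma}\label{lem:lean}
Suppose that a core site $x'\neq m_e$ lies on $\ell_e$ in the model. After the transformation, $x'-m_e$ has positive inner product with $e$, directed towards its preferred end.
\end{lemma}

\begin{proof}
The image of $\ell_e$ is a circle, with center $o$ and radius $\rho$. The disk of the preferred end touches it from the inside at $m_e$. So $e$ points from $m_e$ to $o$.

If $x'$ is a vertex, then its circle was orthogonal to $\ell_e$ and is now orthogonal to the image of $\ell_e$. Let $r$ be its new radius. If $x'$ is a point of tangency, let $r=0$. In both cases $|x'-o|^2=\rho^2+r^2$. Also $|x'-m_e|>r$, because $x'$ is not an end of $e$. Hence
\[
2\langle x'-m_e,\,o-m_e\rangle=|x'-m_e|^2+\rho^2-|x'-o|^2=|x'-m_e|^2-r^2>0.\qedhere
\]
\end{proof}

There are finitely many cases. So there is an absolute constant $\gamma\in(0,\frac W2)$ such that all the angles in Lemma~\ref{lem:lean} are at most $\frac\pi2-3\gamma$.

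\subsection{The Strategy}

A nonempty upper left horn forms, together with $y_1$, a strip that ends at $y_1$. Its other terminal, the \emph{free end}, is the vertex following $p$ on $T$. Its top side lies on $T$, and its \emph{inward side} lies in the link of $p$. The other three horns are symmetric.

\begin{strategy}\label{str:skeleton}
Lengths in the first two steps refer to the tilted model.
\begin{enumerate}
\item \emph{Core.} Place the vertices of $K-\{p,q\}$ at their sites. Each $S_e$ becomes a subtask, with a disk around $m_e$ whose radius is a sufficiently small absolute constant. Consider a side of $S_e$ that is not on the top or bottom boundary of the core, and direct $e$ and this side towards the preferred end. The range of this side consists of the directions obtained by turning $e$ towards this side by less than $W-\gamma$, or away from it by less than $\gamma$.

\item \emph{Horns.} The strip of each nonempty horn becomes a subtask. The slope $\alpha$ of its axis is as follows.
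\[
\begin{array}{c|cc}
 &\text{left}&\text{right}\\\hline
\text{upper}&\min(\theta_T,-\frac\eps2)&\max(\theta_T,\frac\eps2)\\[2pt]
\text{lower}&\max(\theta_B,\frac\eps2)&\min(\theta_B,-\frac\eps2)
\end{array}
\]
Place the free ends within $O(W)$ of the horn sites. For the two horns at a terminal, do this so that the line through their free ends is perpendicular to the mean direction of their axes. Each disk is centered at the free end and has radius $\alpha^2$. The inward side gets the range that contains $\alpha$ and has $\frac34\alpha$ as an endpoint.

\item \emph{Position.} Scale and translate everything into a neighborhood of $t$ in $\Delta$. Choose it so small that all vectors from $p$ to it and from it to $q$ have slopes in $[-\frac\eps8,\frac\eps8]$.
\end{enumerate}
We also use three variants.
\begin{description}
\item[Keeping a horn.] One horn, say the upper left one, instead forms a lens with terminals $p$ and $y_1$. Now $\alpha$ is the slope of $y_1-p$. The disk has radius $\eps^2$ in the units of the model. Its center lies on $py_1$ and takes the role of the free end.

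\item[Lens variant.] Let the strip be a lens with $B=pq$ in which the third vertex $r$ of the face at $pq$ is not on $T$. Deleting the edge $pq$ leaves a block with bottom side $prq$. Apply the strategy to this block, using a neighborhood slightly above $t$ that avoids the axis.

\item[Anchored variant.] Let the task be well anchored, say at $p$, so that $\theta_T=\frac W4$ and $\theta_B=-\frac W5$. Give the upper and lower left horns the slopes $\theta_T$ and $\theta_B$, and the inward ranges $(-0.7W,0.3W)$ and $(-0.3W,0.7W)$. Choose the positions of their free ends, even for empty horns, on a common vertical line. In Step~3, translate everything so that these positions are seen from $p$ at slopes $\pm\frac W3$. Then shrink towards $p$ until everything lies in $\Delta$ and all vectors to $q$ have slopes in $[-\frac\eps8,\frac\eps8]$.
\end{description}
\end{strategy}

\begin{lemma}\label{lem:draw}
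Strategy~\ref{str:skeleton} and its variants are sound. If no horn is kept, each subtask is good or well anchored. In the anchored variant, all subtasks are good.
\end{lemma}

\begin{proof}
Every vertex other than $p$ and $q$ belongs to a site: it is a vertex of $K$, or it lies in the disk at a point $m_e$ or at a horn site. An edge in no subtask is incident to $p$ or $q$, or it joins different sites. The scaling factor can be bounded below in terms of $\eps$. This gives (S1), (S3) and (D1). We first verify the other properties without the anchored variant.

\emph{Property (D3).} The first and last edges of $T$ and $B$ have slopes in $[-\frac\eps8,\frac\eps8]$. All other edges of $T$ and $B$ lie on sides that inherit the range.

\emph{Property (D2).} Consider a face of the core that belongs to no subtask. Its vertices belong to sites on one bounded face of the model, in the correct cyclic order. They do not all lie in one strip, since the strips are induced. If the three sites are distinct, then they are not collinear by (M), and the face is correctly drawn. Otherwise two vertices are joined by an edge on a side of some $S_e$. This edge is within $W$ of the direction of $e$, and the third site is not on $e$. We apply (M) and Observation~\ref{obs:angle}.

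A face at $p$ that belongs to no subtask has its opposite edge in the link of $p$. If this edge is on $L$, it descends by (M), with a margin much larger than $W$. If it is on the inward side of the upper left horn, its slope is below $-\frac38\eps$, whereas the vectors from $p$ have slopes at least $-\frac\eps8$. Observation~\ref{obs:angle} applies in both cases. The lower horn and the faces at $q$ are symmetric. In the lens variant, the face $prq$ is correctly drawn because $r$ is above the axis.

\emph{Property (D4).} Lemma~\ref{lem:chain} handles the pairs that contain $p$ or $q$, and the subtasks handle the pairs at one site. Let $u$ and $v$ belong to different sites $x$ and $x'$, and let $d=v-u$. Take the path of Lemma~\ref{lem:route} and replace each edge by a side of its strip. The result is $\eta$-monotone with respect to $d$. By symmetry, it remains to find such a path from $u$ to the exit of $x$. If $x$ is a vertex, there is nothing to do. Otherwise, by Lemma~\ref{lem:climb}, it suffices to show that the side facing $d$ of the strip at $x$ is $\eta$-monotone towards the exit.

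\begin{description}
\item[Case 1:] $x=m_e$, and $x'\in\ell_e$ in the model. The vector $d$ is within $O(W)$ of a normal of $e$. By Lemma~\ref{lem:lean}, and since the disks are small, it makes an angle of at most $\frac\pi2-2\gamma$ with $e$, directed towards the exit. The edges of the facing side are turned away from $d$ by less than $\gamma$. So their angles with $d$ are at most $\frac\pi2-\gamma$.

\item[Case 2:] $x$ and $x'$ are the two horn sites at one terminal. By symmetry, let them be the upper left and the lower left one, with slopes $\alpha_1<\alpha_2$. Let $\kappa=(\alpha_1+\alpha_2)/2$. The slope of $d$ is $\kappa-\frac\pi2$, up to an error much smaller than $\alpha_2-\alpha_1$. The bottom side of the upper strip has slopes at most $\kappa-(\alpha_2-\alpha_1)/10$, and the top side of the lower strip has slopes at least $\kappa+(\alpha_2-\alpha_1)/10$. This also holds if one horn is kept, since its slope is then at most $\frac\eps8$ in absolute value. So these sides, directed towards $y_1$ and $y_2$, are $\eta$-monotone with respect to $d$ and $-d$.

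\item[Case 3:] all other pairs. In the model, $x'-x$ has positive inner product with the vector from $x$ to its exit. The edges of both sides are within $O(W)$ of the direction of this vector, so both sides are $\eta$-monotone.
\end{description}

\emph{The anchored variant.} Here $p$ is at distance $\Theta(1/W)$ in the units of the model. All sites are seen from $p$ at slopes in $(-W,W)$, so the argument for the faces along $L$ is unchanged. The vertex $y_1$ and the upper left horn are seen at slope $\frac W3+O(W^2)$. This slope lies in $I_T$ and exceeds $0.32W$, while the inward side of the horn has slopes below $0.3W$. The lower left horn is symmetric. So (D2) and (D3) hold.

For (D4), only Case~2 at $p$ changes. The vector $d$ now has slope $-\frac\pi2+O(W^2)$. By Lemma~\ref{lem:climb}, we can go from $u$ to the inward side of its horn. Every vertex of that side is adjacent to $p$, and the edge to $p$ is $\eta$-monotone with respect to $d$. In the same way, $v$ reaches $p$ with respect to $-d$.

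\emph{Quality.} The quality of the core subtasks does not depend on $\eps$. The same holds for a horn whose slope is $\theta_T$ or $\theta_B$. These subtasks are good, and in the anchored variant there are no others. If the upper left horn has slope $-\frac\eps2$, then $\theta_T>0$ and $I_T\supseteq[-\eps,\frac W2)$. Relative to its own axis, its top range contains $[0,\frac W2)$ and its bottom range contains $(-\frac W2,0]$. So it is well anchored at its free end. The other horns are symmetric.
\end{proof}

\section{Strongly Monotone Drawing of Triangulations}\label{sec:main}

Algorithm~\ref{alg:draw} works in \emph{phases}. A phase starts with a good task. Procedure \textsc{Balance} replaces it by tasks of much smaller weight, whose quality may be worse. Procedure \textsc{Repair} then replaces each of these by good tasks. A task whose strip is a single edge is solved by drawing that edge, and it is dropped as soon as it arises.

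While we balance a block with $n$ vertices, we call a chord of a side \emph{heavy} if it cuts off more than $n/2$ vertices. The heavy chords of a side are nested. A horn is heavy if the chord that cuts it off is heavy. A task is \emph{critical} if its terminals are joined by a heavy chord.

\begin{algorithm}[ht]
\caption{Strongly Monotone Drawing of a Good Task}\label{alg:draw}
\begin{algorithmic}[1]
\Procedure{Draw}{$\tau$}
\State Apply Strategy~\ref{str:series} to $\tau$, and call \textsc{Balance} on each block.
\State Call \textsc{Repair} on each resulting task.
\State Call \textsc{Draw} on each resulting task.
\EndProcedure
\Statex
\Procedure{Balance}{$\tau$}
\If{$\tau$ is not critical}
\State If its terminals are adjacent, apply Strategy~\ref{str:horns}.\label{line:adj}
\State Otherwise apply Strategy~\ref{str:skeleton}, keeping the heavy horn if there is one.\label{line:nonadj}
\EndIf
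\If{there is now a critical task}
\State Apply Strategy~\ref{str:horns} to it, keeping the heavy horn as a lens $\Lambda$.\label{line:keep}
\If{the innermost heavy chord $ab$ of $\Lambda$ does not join its terminals}
\State Apply Strategy~\ref{str:chords} with $ab$, and let $\Lambda$ be the middle lens.\label{line:skip}
\EndIf
\State Let $r$ be the third vertex of the face at the single-edge side of $\Lambda$.
\State If $r$ is on the other side, apply Strategy~\ref{str:chords} with $a=b=r$.\label{line:tri}
\State Otherwise apply the lens variant of Strategy~\ref{str:skeleton}.\label{line:lens}
\EndIf
\EndProcedure
\Statex
\Procedure{Repair}{$\tau$}
\If{$\tau$ is not good}
\State Apply Strategy~\ref{str:series}.
\State Apply Strategy~\ref{str:horns} to each block with adjacent terminals.
\State Apply Strategy~\ref{str:skeleton} to each other block, in the anchored variant if possible.
\State Call \textsc{Repair} on each resulting task.
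\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:balance}
Procedure \textsc{Balance} replaces a block of weight $w$ by tasks of weight at most $0.99w$.
\end{lemma}

\begin{proof}
Let $n=w+1$. We show that every resulting task has at most $0.7n+26$ vertices. A horn that is not heavy has at most $n/2$ vertices. By Lemma~\ref{lem:skeleton}, a strip $S_e$ has at most $\frac n2+\frac n5+26$ vertices unless it is critical. So Lines~\ref{line:adj} and~\ref{line:nonadj} leave at most one task that violates the bound, and that task is critical.

In Lines~\ref{line:keep} and~\ref{line:skip}, the lens $\Lambda$ has more than $n/2$ inner vertices, so the other subtasks satisfy the bound. Afterwards, the only heavy chord of $\Lambda$ is the one joining its terminals. Lines~\ref{line:tri} and~\ref{line:lens} remove this edge, so all their subtasks satisfy the bound too.

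Every resulting task also misses at least one vertex of the block. Its weight is thus at most $\min(w-1,\,0.7w+26)\le0.99w$.
\end{proof}

\begin{lemma}\label{lem:repair}
Procedure \textsc{Repair} replaces any task by good tasks in at most three rounds.
\end{lemma}

\begin{proof}
We use Lemmas~\ref{lem:series}, \ref{lem:horns} and~\ref{lem:draw}. After the first round, every task is good or anchored. After the second, every task is good or well anchored. After the third, every task is good.
\end{proof}

\begin{lemma}\label{lem:length}
There are absolute constants $c$ and $\eta>0$ such that, for a good task of size $1$ with $n$ vertices, Algorithm~\ref{alg:draw} produces an $\eta$-solution in which every edge has length at least $n^{-c}$.
\end{lemma}

\begin{proof}
Along any branch of the recursion, a phase applies at most eleven strategies, starting from quality $\eps_0$. So the values $\delta$ in (S1)--(S3) have a positive lower bound $\delta_0$ that is the same in all phases. With $\eta=\delta_0$, condition (S2) shows by induction that the output is an $\eta$-solution.

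By Lemma~\ref{lem:balance}, a branch contains $O(\log n)$ phases. Each strategy multiplies the size by at least a constant. Strategy~\ref{str:series} contributes an additional factor $w'/w$. Since weights never increase, the product of these additional factors along a branch is at least $1/n$. So every task has size at least $n^{-O(1)}$. Every edge either becomes a task itself or is at some point left out of all subtasks, in which case (S3) bounds its length.
\end{proof}

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $\eta>0$ such that every $n$-vertex near-triangulation has an embedding-preserving, planar, $\eta$-strongly monotone straight-line drawing on a grid of size at most $n^C\times n^C$. In particular, this holds for every maximal planar graph.
\end{theorem}

\begin{proof}
Regard the graph as a strip in which $B$ is an outer edge $pq$ and $T$ is the rest of the outer cycle. Put $p=0$ and $q=1$, let $\Delta$ be the disk with diameter $pq$, and let both ranges be $(-\frac W2,\frac W2)$. This task is good, and we take the drawing of Lemma~\ref{lem:length}. By (D4), any two vertices are at distance at least $n^{-c}\sin\eta$.

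Scale the drawing so that this bound becomes $10/\eta$, and round every vertex to a nearest grid point. The grid has side-length $O(n^c)$. The slope of the vector between any two vertices changes by at most $\eta/5$. So the rounded drawing is $\frac\eta2$-strongly monotone, and $T$ is still $x$-monotone. Every face keeps its orientation, because its largest angle was in $[\frac\pi3,\pi-2\eta]$.

It remains to prove planarity. All inner faces are positively oriented, so the number of faces that cover a generic point equals the winding number of the outer cycle around it. This number is at most $1$, as the cycle consists of two $x$-monotone paths. It is never negative, so $T$ does not pass below $pq$. The face at $pq$ covers the points just above this edge, so $T$ meets $pq$ only in its ends. The outer cycle is therefore a simple polygon, and the faces tile it without overlap. Hence the drawing is planar and respects the embedding.
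\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

Strong monotonicity forces exponential area for some trees, but polynomial area suffices for every triangulation, even with a constant angular margin. Three questions remain.

\begin{enumerate}
\item Does every 3-connected planar graph have a planar strongly monotone drawing on a polynomial grid? Our proof uses triangular faces in Lemma~\ref{lem:climb} and throughout Section~\ref{sec:skeleton}.
\item What is the smallest possible exponent $C$? The one obtained here is very large.
\item How large can $\eta$ be on a polynomial grid? In particular, do triangulations have planar increasing-chord drawings of polynomial area?
\end{enumerate}

\end{document}
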